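\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}

\title[Linear equations on a regular matroid]{Approximation algorithms for linear equations modulo two on a regular matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\GF{\mathrm{GF}(2)}
\def\R{\mathbb{R}}
\def\calM{\mathcal{M}}
\def\Ex{\mathop{\mathrm{E}}\nolimits}
\def\pa{\mathrm{pa}}
\def\viol{\mathrm{viol}}
\def\sat{\mathrm{sat}}
\def\gain{\mathrm{gain}}
\def\Cor{\mathrm{Cor}}
\def\aGW{\alpha_{\mathrm{GW}}}
\def\MinLin{\textsc{MinLin}}
\def\MaxLin{\textsc{MaxLin}}
\def\MaxGain{\textsc{MaxGain}}
\def\spn#1{\langle #1\rangle}
\def\Vbar{\overline V}
\let\epsilon=\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

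\begin{abstract}
We study the approximate solution of weighted systems of linear equations over $\GF$ whose coefficient matrix represents a regular matroid. For graphic matroids this is the setting of Max-Cut and Min-UnCut, and good approximation algorithms are known. For general binary matroids it is the nearest codeword problem, which is much harder to approximate. We show that regular matroids behave like graphs. In rank~$r$, the weight of the violated equations can be minimised within a factor $O(\sqrt{\log r})$. The weight of the satisfied equations can be maximised within any factor below the Goemans--Williamson constant $0.878\ldots$, which is the threshold already for graphs. We also determine which minor-closed classes of regular matroids admit a constant-factor approximation for the first problem and an approximation scheme for the second.
\end{abstract}

\maketitle

\section{Introduction}

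Let $A$ be a matrix over $\GF$ with non-zero columns $a_e$, for $e\in E$, and consider the equations
\begin{equation}\label{eq:system}
u\cdot a_e=y_e\qquad(e\in E)
\end{equation}
in an unknown vector~$u$. Each equation has a rational weight $w_e\geq0$. Let $\viol(u)$ and $\sat(u)$ be the total weights of the equations that $u$ violates and satisfies, and let $\gain(u)=\sat(u)-\viol(u)$. The problem \MinLin{} is to minimise $\viol$, and the problems \MaxLin{} and \MaxGain{} are to maximise $\sat$ and $\gain$.

The three problems have the same optimal solutions, and each is familiar under another name. \MinLin{} is the nearest codeword problem for the code spanned by the rows of~$A$. When $A$ is the incidence matrix of a graph and every $y_e$ is~$1$, \MinLin{} is Min-UnCut and \MaxLin{} is Max-Cut. \MaxGain{} asks for a ground state of an Ising spin glass. Up to a change of variables, an instance depends on $A$ only through the binary matroid that $A$ represents, so one may ask for which matroids the problems are easy.

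For exact solution this question was studied by Barahona and Gr\"otschel~\cite{BG} and by Gr\"otschel and Truemper~\cite{GT}, as optimisation over the cycles of the dual matroid. They found polynomial-time algorithms for a number of classes. Kashyap~\cite{Kashyap} describes the consequences for maximum-likelihood decoding. Exact methods cannot reach the class of regular matroids, that is, the systems whose matrix has a totally unimodular signing, because this class contains Max-Cut.

We therefore turn to approximation. In this paper an \emph{approximation algorithm with ratio~$\alpha$} is a randomised polynomial-time algorithm which, with probability at least~$\frac34$, returns a solution of value at most $\alpha$ times the minimum, or at least $\alpha$ times the maximum. The failure probability can be made exponentially small by keeping the best of several runs, and we do this without further comment. An \emph{approximation scheme} for a maximisation problem achieves ratio $1-\epsilon$ for each fixed $\epsilon>0$.

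For general binary matroids little can be done. H\aa stad~\cite{Hastad} showed that it is NP-hard to improve on the trivial ratio $\frac12$ for \MaxLin{} by any constant. Berman and Karpinski~\cite{BK} approximate \MinLin{} within $O(r/\log |E|)$, where $r$ is the rank, and a polylogarithmic ratio would put NP in randomised quasi-polynomial time~\cite{ABSS}.

For graphic matroids the position is much better. Goemans and Williamson~\cite{GW} approximate \MaxLin{} within any factor less than
$$
\aGW=\min_{-1\leq t<1}\frac{2\arccos t}{\pi(1-t)}=0.878\ldots.
$$
Agarwal, Charikar, Makarychev and Makarychev~\cite{ACMM} achieve $O(\sqrt{\log r})$ for \MinLin, and Charikar and Wirth~\cite{CW} achieve $\Omega(1/\log r)$ for \MaxGain. It is NP-hard to approximate Max-Cut within any constant greater than~$\aGW$, or Min-UnCut within any constant at all. These two statements were proved under the Unique Games Conjecture in~\cite{KKMO,MOO} and~\cite{Khot}, and the recent preprints~\cite{OAIcut,OAIuncut} remove that assumption.

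Regular matroids lie between the two extremes, and their approximability does not seem to have been determined. Gouveia, Laurent, Parrilo and Thomas~\cite{GLPT} constructed semidefinite relaxations for all binary matroids and studied when they are exact. Borradaile, Maxwell and Nayyeri~\cite{BMN} obtained ratios of order $\sqrt{\log r}$ for two topological cases of \MinLin, to which we return in Section~\ref{sec:cor}. For the whole class we know of no published ratio better than those for general binary matroids. We show that all three guarantees for graphs extend to it.

\begin{theorem}\label{thm:main}
For systems whose matrix represents a regular matroid of rank $r\geq2$, there are approximation algorithms with the following ratios:
\begin{enumerate}[\rm(i)]
\item $O(\sqrt{\log r})$ for \MinLin;
\item $\aGW-\epsilon$ for \MaxLin, for every $\epsilon>0$;
\item $\Omega(1/\log r)$ for \MaxGain.
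\end{enumerate}
\end{theorem}

The constant in (ii) is best possible, by the hardness of Max-Cut. The best ratios in (i) and (iii) are not known even for graphs, and we do not determine them. We do show that, up to a constant factor, they are the same for regular matroids as for graphs.

\begin{theorem}\label{thm:transfer}
Let $\calM$ be a minor-closed class of regular matroids.
\begin{enumerate}[\rm(i)]
\item If \MinLin{} can be approximated within $\alpha(r)$ on the graphic members of $\calM$ of rank at most~$r$, then it can be approximated within $3\alpha(r)$ on all members of rank at most~$r$.
\item If \MaxGain{} can be approximated within $\rho(r)$ on the graphic members of $\calM$ of rank at most~$r$, then it can be approximated within $\rho(r)-\epsilon$ on all members of rank at most~$r$, in time polynomial in the input size and~$1/\epsilon$.
\end{enumerate}
\end{theorem}

This leads to a classification of the minor-closed classes.

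\begin{theorem}\label{thm:dich}
Let $\calM$ be a minor-closed class of regular matroids. If $\calM$ omits some graphic matroid then, on~$\calM$, \MinLin{} has a constant-factor approximation algorithm, and \MaxLin{} and \MaxGain{} have approximation schemes. Otherwise it is NP-hard to approximate \MinLin{} on $\calM$ within any constant, or \MaxLin{} within any constant greater than~$\aGW$.
\end{theorem}

The last sentence only restates the hardness results quoted above. None of our algorithms depends on them.

The proofs use Seymour's theorem, which builds a regular matroid from graphic matroids, cographic matroids and copies of $R_{10}$, glued along points and triangles. A solution can behave in only four ways on a triangle, and a function of these four patterns is a constant plus one term for each element of the triangle. So one side of a sum can be replaced by three weights on the other side. Barahona~\cite{Barahona} and Gr\"otschel and Truemper~\cite{GT} used this replacement for exact optimisation. Goldberg and Jerrum~\cite{GJ} used it for approximate counting, where the four values are known only approximately and the new weights must be non-negative.

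In approximate counting the four values can be estimated as accurately as one likes. Here they cannot. If we compute them within a factor~$\alpha$ and pass them on, then the next piece loses another factor~$\alpha$, and the loss is exponential in the depth of the decomposition.

We avoid this in two ways. For minimisation, we approximate only the cost of the best pattern. The cost of moving from that pattern to another is then a minimum cut or $T$-join problem, which we solve exactly. After a small correction, the error made in each piece is paid for by a part of the optimum that no other piece uses. For maximisation, we choose one target vector of expectations for the whole matroid, and show that every piece can realise its part of that vector. The pieces then fit together with no loss.

\section{Matroid preliminaries}\label{sec:prelim}

We refer to Oxley~\cite{Oxley} for matroid terminology. It is convenient to work with vectors. A \emph{configuration} is a finite set $V$ of non-zero vectors in a vector space over $\GF$. It represents a simple binary matroid $M(V)$, and we apply matroid adjectives to $V$ itself. We write $\spn V$ for the span of~$V$. An \emph{assignment} for $V$ is a linear map $u:\spn V\to\GF$. A \emph{junction} is the set of non-zero vectors in a subspace of dimension at most two. Thus a junction is empty, a single vector, or a triangle $\{p_1,p_2,p_3\}$ with $p_1+p_2+p_3=0$.

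A configuration is \emph{basic} if it is graphic, cographic or isomorphic to $R_{10}$. If $M(V)$ is the cycle matroid of a graph, then the supports in $V$ of the assignments are the cuts of that graph. If $M(V)$ is the dual of the cycle matroid, they are the even subgraphs. We always take the graph to be connected.

Seymour~\cite[(14.3)]{Seymour} proved that a regular matroid which is not basic is a 1-, 2- or 3-sum of two smaller ones. If a 3-sum is used only when the matroid is 3-connected, both summands are isomorphic to minors of it~\cite[(2.6), (4.1)]{Seymour}. In terms of vectors, the result reads as follows.

\begin{theorem}[Seymour]\label{thm:Seymour}
Let $V$ be a regular configuration that is not basic. Then $V$ has a partition $(X',X'')$ with the following properties. The space $\spn{X'}\cap\spn{X''}$ has dimension $j\leq2$, and $|X'|,|X''|\geq2^j$. If $T$ is the junction formed by the non-zero vectors of this space, then $M(X'\cup T)$ and $M(X''\cup T)$ are isomorphic to minors of $M(V)$.
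\end{theorem}

In polynomial time one can either find such a partition or recognise that $V$ is basic, and in the graphic and cographic cases one can construct the graph~\cite{Truemper}.

For an assignment $u$, let $\sigma(u)\in\{\pm1\}^V$ be the vector with entries $\sigma_a(u)=(-1)^{u(a)}$. Two problems can be solved exactly on basic configurations.

\begin{lemma}\label{lem:basic}
The following can be done in polynomial time.
\begin{enumerate}[\rm(i)]
\item Given $V$ that is cographic or isomorphic to $R_{10}$, and $J\in\mathbb Q^V$, find an assignment maximising $J\cdot\sigma(u)$.
\item Given a basic $V$, a junction $T\subseteq V$, an assignment $\tau$ for $T$, and rational lengths $\ell_a\geq0$ for $a\in V$, find an assignment $v$ for $V$ that extends $\tau$ and minimises $\sum_{a:v(a)=1}\ell_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matroid $R_{10}$ has only 32 assignments. In the cographic case, (i) asks for an even subgraph of minimum weight, with weights of either sign, and this is a $T$-join problem~\cite{EJ}. For both kinds of configuration, (ii) follows from (i) by using large weights to enforce~$\tau$.

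It remains to prove (ii) for graphs. If $\tau=0$, take $v=0$. Otherwise $T$ is an edge or a triangle, and $\tau$ divides its vertices into two non-empty classes. We need a minimum cut separating these classes.
\end{proof}

\section{Equations and decomposition}\label{sec:decomp}

Given the system~(\ref{eq:system}), let $V$ be the set of distinct columns of~$A$, let $n=|V|$, and put
$$
J_a=\sum_{e:\,a_e=a}(-1)^{y_e}w_e\qquad(a\in V).
$$
Then $\gain(u)=J\cdot\sigma(u)$. Passing to $V$ and $J$ cancels equal weights of contradictory equations. This subtracts the same non-negative constant from $\viol$ and $\sat$, so any ratio achieved afterwards is also achieved for the original system. We may therefore assume that
\begin{equation}\label{eq:sat}
\sat(u)=\tfrac12\big(\|J\|_1+J\cdot\sigma(u)\big).
\end{equation}

\begin{observation}\label{obs:easy}
For every configuration $V$ and every $J\in\mathbb Q^V$, one can find in polynomial time an assignment with $J\cdot\sigma(u)\geq\|J\|_\infty\geq\|J\|_1/|V|$.
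\end{observation}

\begin{proof}
Choose $a$ with $|J_a|$ largest, and let $u$ be uniform among the assignments with $J_a\sigma_a(u)=|J_a|$. Every other $b\in V$ is linearly independent of~$a$, so $\Ex\sigma_b(u)=0$. Now apply the method of conditional expectations.
\end{proof}

We need Seymour's theorem in a form in which each junction lies within a single piece. Dinitz and Kortsarz~\cite{DK} obtain such a form by adding parallel elements. For sets of vectors the argument is short, so we include it.

\begin{lemma}\label{lem:pieces}
Given a regular configuration $V$ of rank $r\geq1$, one can find in polynomial time basic configurations $V_1,\ldots,V_N\subseteq\spn V$, with $N\leq2r$, such that:
\begin{enumerate}[\rm(a)]
\item their union $\Vbar$ contains $V$, and each $M(V_i)$ is isomorphic to a minor of $M(V)$;
\item for each $i\geq2$, the non-zero vectors of $\spn{V_i}\cap\spn{V_1\cup\dots\cup V_{i-1}}$ form a junction $T_i$, and $T_i\subseteq V_i\cap V_{\pa(i)}$ for some index $\pa(i)<i$.
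\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on~$r$, and prove three further statements at the same time. Every junction contained in $V$ lies within a single piece~$V_i$. Any one prescribed junction $S\subseteq V$ can be placed in~$V_1$. Finally, $N\leq\max\{1,2r-4\}$.

If $V$ is basic, which is always so when $r\leq2$, take $N=1$. Otherwise apply Theorem~\ref{thm:Seymour}, and put $V'=X'\cup T$ and $V''=X''\cup T$. Their ranks satisfy $r'+r''=r+j$. A space of dimension $j$ has only $2^j-1$ non-zero vectors, so $r',r''>j$, and hence $r',r''<r$.

Every junction contained in $V$ is contained in $V'$ or in~$V''$. This is clear unless the junction is a triangle. In that case two of its vectors lie in the same part, say~$X'$. The third lies in $\spn{X'}$, so it belongs either to $X'$ or to $X''\cap\spn{X'}\subseteq T$.

Name the parts so that $S\subseteq V'$. Apply the induction hypothesis to $V'$ with $S$ prescribed, and to $V''$ with $T$ prescribed, and list the pieces of $V'$ before those of~$V''$. Property (a) and the statements about junctions follow.

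For (b), the first piece of $V''$ has junction~$T$, and $T$ lies within some piece of $V'$, which we take as its parent. Now consider a later piece of $V''$, and let $U$ be the span of the pieces of $V''$ that precede it. Since $T\subseteq U\subseteq\spn{V''}$,
$$
\big(\spn{V'}+U\big)\cap\spn{V''}=\spn T+U=U.
$$
So the junction of this piece is the same as it was within~$V''$.

If $r',r''\geq3$ then $N\leq2(r+2)-8$. If exactly one of them is at least~3 then $N\leq1+2(r-1)-4$. If neither is, then $N=2$. As $r\geq3$, in each case $N\leq2r-4$. The recursion makes fewer than $2N$ calls, each on at most $|V|$ vectors, so it takes polynomial time.
\end{proof}

We fix this notation for the rest of the paper. Note that $|V_i|\leq n$ and that $V_i$ has rank at most~$r$. We extend $J$ by zero to~$\Vbar$. We also allocate each vector of $V$ to one piece containing it, and so write $J=J_1+\dots+J_N$ with $J_i$ supported on~$V_i$.

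Assignments $u_1,\ldots,u_N$ for the pieces are \emph{consistent} if $u_i$ and $u_{\pa(i)}$ agree on $T_i$ for each $i\geq2$. Two linear maps that agree on the intersection of their domains have a unique common extension to the sum of those domains. By (b) and induction, consistent families are therefore exactly the restrictions of assignments for~$V$.

\section{Signatures}\label{sec:sig}

In this section we describe what one piece needs to know about its neighbour. For minimisation it is a non-negative cost on their common junction. For maximisation it is a vector of expectations.

A \emph{cost} on a configuration $W$ is a family $c$ of functions $c_a:\GF\to\mathbb Q_{\geq0}$, for $a\in W$. We write $c(u)=\sum_a c_a(u(a))$. The objective of \MinLin{} is a cost. Conversely, every cost is a non-negative constant plus such an objective, so an approximation algorithm for \MinLin{} minimises costs with the same ratio.

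The \emph{signature} of a cost at a junction gives, for each assignment for the junction, the least cost of an extension. We cannot compute it. The next lemma provides a substitute, whose error depends only on the cost of one good solution and not on the size of the signature.

\begin{lemma}\label{lem:sig}
Let $W$ be a basic configuration with a cost~$c$, and let $T\subseteq W$ be a junction. Let $\mu=\min_u c(u)$. Suppose that we are given an assignment $\hat u$ for~$W$, and let $m=c(\hat u)$. Then in polynomial time we can compute a cost $g$ on $T$, and an extension $u_\pi$ to $W$ of each assignment $\pi$ for~$T$, such that
\begin{align}
c(u)-g(u)&\geq\mu\quad\text{for every assignment $u$ for $W$, and}\label{eq:lower}\\
c(u_\pi)-g(u_\pi)&\leq3m\quad\text{for every $\pi$.}\label{eq:upper}
\end{align}
Here $g(u)$ denotes the value of $g$ on the restriction of $u$ to~$T$.
\end{lemma}

\begin{proof}
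Write $t_+=\max\{t,0\}$. For $a\in W$, let
$$
\ell_a=\big(c_a(\hat u(a)+1)-c_a(\hat u(a))\big)_+,
$$
and for an assignment $v$ let $\ell(v)=\sum_{a:v(a)=1}\ell_a$. Since $c_a$ is non-negative, we have $\ell_a\leq c_a(\hat u(a)+1)\leq c_a(\hat u(a))+\ell_a$. Summing over~$a$ gives
\begin{equation}\label{eq:sandwich}
\ell(v)\leq c(\hat u+v)\leq m+\ell(v).
\end{equation}

For each assignment $\tau$ for~$T$, use Lemma~\ref{lem:basic}(ii) to find an extension $v_\tau$ minimising~$\ell$, and let $\lambda(\tau)=\ell(v_\tau)$. Then $\lambda(0)=0$. Also $\lambda(\tau+\tau')\leq\lambda(\tau)+\lambda(\tau')$, because $\ell(v+v')\leq\ell(v)+\ell(v')$. We claim that there are numbers $d_p\geq0$ with
\begin{equation}\label{eq:d}
\lambda(\tau)=\sum_{p\in T:\,\tau(p)=1}d_p\quad\text{for every $\tau$}.
\end{equation}
This is immediate when $|T|\leq1$. Suppose that $T=\{p_1,p_2,p_3\}$, and let $\tau_i$ be the non-zero assignment that vanishes at~$p_i$. For $\{i,j,k\}=\{1,2,3\}$, put
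$$
d_{p_i}=\tfrac12\big(\lambda(\tau_j)+\lambda(\tau_k)-\lambda(\tau_i)\big).
$$
These numbers satisfy~(\ref{eq:d}), and they are non-negative because $\tau_i=\tau_j+\tau_k$.

Define $g$ by
$$
g_p(\hat u(p))=0,\qquad g_p(\hat u(p)+1)=(d_p-m)_+\qquad(p\in T).
$$
Given $\pi$, let $\tau$ be the sum of $\pi$ and the restriction of~$\hat u$, and let $u_\pi=\hat u+v_\tau$. The sum in~(\ref{eq:d}) has at most two terms, so
\begin{equation}\label{eq:g}
\lambda(\tau)-2m\leq g(\pi)\leq(\lambda(\tau)-m)_+.
\end{equation}
By~(\ref{eq:sandwich}) and~(\ref{eq:g}), we have $c(u_\pi)\leq m+\lambda(\tau)\leq g(\pi)+3m$, which is~(\ref{eq:upper}).

Now let $u$ be any extension of~$\pi$. If $g(\pi)=0$ then (\ref{eq:lower}) holds by the definition of~$\mu$. Otherwise $g(\pi)\leq\lambda(\tau)-m$. Since $c(u)\geq\ell(u+\hat u)\geq\lambda(\tau)$, we obtain $c(u)-g(\pi)\geq m\geq\mu$.
\end{proof}

We now turn to expectations. The next lemma is the familiar fact that cut and cycle polytopes can be glued along triangles~\cite{Barahona,GT}.

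\begin{lemma}\label{lem:glue}
For each $i$, let $L_i$ be a list of assignments for $V_i$, and let $\nu_i$ be a probability distribution on~$L_i$. Suppose that $\Ex_{\nu_i}\sigma_p=\Ex_{\nu_{\pa(i)}}\sigma_p$ for all $i\geq2$ and $p\in T_i$. Then, given the lists, one can find in polynomial time an assignment $u$ for $V$ with
$$
J\cdot\sigma(u)\geq\sum_{i=1}^N\Ex_{\nu_i}[J_i\cdot\sigma].
$$
\end{lemma}

\begin{proof}
By Fourier inversion, a random assignment for a junction $T$ is equal to $\pi$ with probability
$$
\frac1{|T|+1}\Big(1+\sum_{p\in T}\sigma_p(\pi)\,\Ex\sigma_p\Big).
$$
So $\nu_i$ and $\nu_{\pa(i)}$ induce the same distribution on~$T_i$. Draw $u_1$ from $\nu_1$. For $i=2,\ldots,N$, draw $u_i$ from $\nu_i$, conditioned on agreeing with $u_{\pa(i)}$ on~$T_i$. The family is consistent, and each $u_i$ has distribution~$\nu_i$. Hence some consistent family drawn from the lists achieves the stated bound. The best such family is found by dynamic programming on the tree defined by~$\pa$, with at most four states at each junction.
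\end{proof}

For a configuration $W$, let $\Cor(W)$ be the convex hull of the vectors $\sigma(u)$. Let $f(t)=\frac2\pi\arcsin t$, and apply $f$ to vectors coordinatewise. Goemans and Williamson's rounding transforms expectations by~$f$. We need to know that the pieces which are not graphic can imitate this.

\begin{lemma}\label{lem:arcsin}
If $x\in\Cor(W)$ then $f(x)\in\Cor(W)$. Moreover, $\Cor(W)$ contains every $x$ with $\|x\|_1\leq1$.
\end{lemma}

\begin{proof}
We have $\sigma_a(u+u')=\sigma_a(u)\sigma_a(u')$. By adding $k$ independent random assignments, each with expectation vector~$x$, we see that $\Cor(W)$ contains the coordinatewise power~$x^k$. On $[-1,1]$ we have $f(t)=\sum_{k\geq1}b_kt^k$, where $b_k\geq0$ and $\sum_kb_k=f(1)=1$. (Nesterov~\cite{Nesterov} uses this expansion in a similar way.) The first claim follows, since $\Cor(W)$ is closed and convex.

If $\|x\|_1\leq1$ then $1+x\cdot\sigma(u)$ is a probability density with respect to the uniform distribution on assignments. Its expectation vector is~$x$, by orthogonality of characters.
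\end{proof}

\section{The algorithms}\label{sec:alg}

\subsection{Minimisation}

The algorithm for \MinLin{} is given in Figure~\ref{fig:min}. To \emph{solve} a piece means to minimise its current cost, exactly by Lemma~\ref{lem:basic}(i) if the piece is not graphic, and within a factor $\alpha=\alpha(r)$ if it is. By Lemma~\ref{lem:pieces}(a), the graphic pieces belong to~$\calM$. The analysis is a local-ratio argument in the sense of Bar-Yehuda and Even~\cite{BE}.

\begin{figure}[t]
\begin{framed}
\begin{description}
\item[Step 1] Find the pieces of Lemma~\ref{lem:pieces}. Let $c_i$ be the cost on $V_i$ that counts the violated equations allocated to~$V_i$.
\item[Step 2] For $i=N,N-1,\ldots,2$, solve $V_i$ to obtain~$\hat u_i$. Apply Lemma~\ref{lem:sig} to $V_i$, $c_i$, $T_i$ and $\hat u_i$, obtaining a cost $g_i$ and extensions $u_{i,\pi}$. Add $g_i$ to $c_{\pa(i)}$.
\item[Step 3] Solve $V_1$ to obtain $u_1=\hat u_1$.
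\item[Step 4] For $i=2,\ldots,N$, set $u_i=u_{i,\pi}$, where $\pi$ is the restriction of $u_{\pa(i)}$ to~$T_i$. Return the common extension of $u_1,\ldots,u_N$.
\end{description}
\end{framed}
\caption{The algorithm for \MinLin{} on a regular matroid.}
\label{fig:min}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}(i)]
The cost $c_i$ does not change once piece $i$ has been solved, and from now on $c_i$ denotes this final cost. Let $\mu_i$ be its minimum and let $m_i=c_i(\hat u_i)$. With high probability, $m_i\leq\alpha\mu_i$ for every~$i$.

Each $g_i$ has been added to exactly one piece. Therefore every assignment $u$ for $V$ satisfies
$$
\viol(u)=c_1(u)+\sum_{i=2}^N\big(c_i(u)-g_i(u)\big).
$$
By~(\ref{eq:lower}), the right-hand side is always at least $\sum_i\mu_i$. By~(\ref{eq:upper}), for the assignment returned it is at most
$$
m_1+3\sum_{i=2}^Nm_i\leq3\alpha\sum_{i=1}^N\mu_i.
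$$

There are at most $2r$ pieces. Each application of Lemma~\ref{lem:sig} at most doubles the common denominator of the costs, and multiplies their total by at most a constant. So all numbers have polynomial length, and the algorithm runs in polynomial time.
\end{proof}

Theorem~\ref{thm:main}(i) follows on taking $\calM$ to be the class of all regular matroids and using the algorithm of~\cite{ACMM}.

\subsection{Maximisation}

Both maximisation algorithms come from the next lemma. We say that a vector $\xi\in[-1,1]^{\Vbar}$ is \emph{attainable on~$V_i$} if we have a randomised procedure with the following property. Given $K\in\mathbb Q^{V_i}$ and $\delta>0$, it returns with high probability an assignment $u$ for $V_i$ such that
$$
K\cdot\sigma(u)\geq K\cdot\xi-\delta\|K\|_1,
$$
and it runs in time polynomial in the input size and~$1/\delta$. The vector $\xi$ need not be known. The proof uses the ellipsoid method with approximate separation, as in Carr and Vempala~\cite{CV}.

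\begin{lemma}\label{lem:attain}
If $\xi$ is attainable on every piece then, in time polynomial in the input size and~$1/\epsilon$, one can find with high probability an assignment $u$ for $V$ with $J\cdot\sigma(u)\geq J\cdot\xi-\epsilon\|J\|_1$.
\end{lemma}

\begin{proof}
Assume that $J\neq0$ and $\epsilon<1$, and let $\eta=\epsilon/2$. We first remove the additive error from the procedures. Given $K$, run the procedure with $\delta=\eta/n$, apply Observation~\ref{obs:easy}, and keep the better assignment. Its value is at least any weighted average of the two values, so
\begin{equation}\label{eq:oracle}
K\cdot\sigma(u)\geq(1-\eta)\Big(K\cdot\xi-\frac\eta n\|K\|_1\Big)+\frac\eta n\|K\|_1\geq(1-\eta)\,K\cdot\xi.
\end{equation}

Introduce real variables $\theta_1,\ldots,\theta_N$, and a vector of variables $z_i\in\R^{T_i}$ for each $i\geq2$. Let $z_1=0$, extend the $z_i$ by zero, and put
$$
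J_i^z=J_i+z_i-\sum_{j:\,\pa(j)=i}z_j.
$$
Then $J_i^z$ is supported on $V_i$, and $\sum_iJ_i^z=J$. For a rational number~$R$, consider the linear system
\begin{align}
\textstyle\sum_i\theta_i&\leq R,\label{eq:R}\\
J_i^z\cdot\sigma(u)&\leq\theta_i\quad\text{for every $i$ and every assignment $u$ for $V_i$.}\label{eq:theta}
\end{align}

Run the ellipsoid method for the non-emptiness of a rational polyhedron~\cite[Ch.~6]{GLS} on this system, answering a query $(\theta,z)$ as follows. If (\ref{eq:R}) fails, report it. Otherwise, for each $i$, find an assignment satisfying~(\ref{eq:oracle}) with $K=J_i^z$. If one of these assignments violates~(\ref{eq:theta}), report that inequality. If none does, abandon the run. In the last case,
$$
R\geq\sum_i\theta_i\geq(1-\eta)\sum_iJ_i^z\cdot\xi=(1-\eta)\,J\cdot\xi.
$$

Suppose, then, that $R<(1-\eta)J\cdot\xi$. The run is not abandoned, so it ends after polynomially many queries by declaring the system infeasible. The same run is valid for the subsystem of reported inequalities, so that subsystem is infeasible too. Let $L_i$ list the assignments for $V_i$ that occur in it.

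By Farkas' lemma, there are multipliers $\kappa\geq0$ for~(\ref{eq:R}) and $\nu_i(u)\geq0$ for~(\ref{eq:theta}), with $u\in L_i$, such that all variables cancel and
$$
\sum_i\sum_{u\in L_i}\nu_i(u)\,J_i\cdot\sigma(u)>\kappa R.
$$
Cancellation of $\theta_i$ says that $\sum_u\nu_i(u)=\kappa$. So $\kappa>0$, and we may scale to make $\kappa=1$. The $\nu_i$ are then probability distributions. Cancellation of $z_i$ says that $\Ex_{\nu_i}\sigma_p=\Ex_{\nu_{\pa(i)}}\sigma_p$ for $p\in T_i$. Lemma~\ref{lem:glue} now produces an assignment with $J\cdot\sigma(u)>R$.

We try every integer multiple $R$ of $\eta\|J\|_1$ in the interval $[-2\|J\|_1,2\|J\|_1]$, and return the best assignment found. The largest multiple that is less than $(1-\eta)J\cdot\xi$ lies in this interval and is at least $J\cdot\xi-2\eta\|J\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}(ii)]
Let $u^*$ be an optimal assignment, and let $\xi=\rho\,\sigma(u^*)$, where $\rho=\rho(r)$. The maximum of $K\cdot\sigma(u)$ on a piece is non-negative and is at least $K\cdot\sigma(u^*)$. So any assignment that comes within a factor $\rho$ of this maximum has value at least $K\cdot\xi$. Thus $\xi$ is attainable on the graphic pieces by hypothesis, and on the other pieces by Lemma~\ref{lem:basic}(i). Apply Lemma~\ref{lem:attain} with $\epsilon/n$ in place of~$\epsilon$. By Observation~\ref{obs:easy}, the additive loss is at most $\epsilon\,\gain(u^*)$.
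\end{proof}

Theorem~\ref{thm:main}(iii) follows from the algorithm of~\cite{CW}, on taking $\epsilon=\rho/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Maximise $J\cdot x$ over $x\in\R^{\Vbar}$, subject to one condition for each piece.
\begin{itemize}
\item If $V_i$ is graphic, with graph $G_i$, there is a positive semidefinite matrix $X_i$, indexed by the vertices of $G_i$ and with unit diagonal, whose entry at each edge $a$ is~$x_a$.
\item If $V_i$ is not graphic, the restriction of $x$ to $V_i$ lies in $\Cor(V_i)$.
\end{itemize}
Every vector $\sigma(u)$ is feasible, with matrices $X_i$ of rank one.

Take as variables the $x_a$ and the remaining off-diagonal entries of the~$X_i$. The feasible region is convex and lies in the cube of half-width~$1$ about the origin. It contains the cube of half-width $1/n$, by Lemma~\ref{lem:arcsin} and because the matrices there are diagonally dominant. It has a polynomial-time separation oracle; for $\Cor(V_i)$ this follows from Lemma~\ref{lem:basic}(i) and the equivalence of optimisation and separation. So the ellipsoid method~\cite{GLS} finds a feasible rational point with
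\begin{equation}\label{eq:sdp}
J\cdot x\geq J\cdot\sigma(u^*)-\epsilon\|J\|_1,
\end{equation}
where $u^*$ is an optimal assignment.

We claim that $\xi=f(x)$ is attainable on every piece. On a graphic piece, write $X_i$ as the Gram matrix of unit vectors and cut them by a random hyperplane. This gives a random assignment with $\Ex\sigma_a=f(x_a)$ for every edge~$a$~\cite{GW}. Since $|K\cdot\sigma|\leq\|K\|_1$, the best of polynomially many trials has value at least $K\cdot\xi-\delta\|K\|_1$ with high probability. The tolerance $\delta$ also covers the use of finite precision. On any other piece, the restriction of $\xi$ lies in $\Cor(V_i)$ by Lemma~\ref{lem:arcsin}. So the exact maximum supplied by Lemma~\ref{lem:basic}(i) is at least $K\cdot\xi$.

Let $u$ be the assignment given by Lemma~\ref{lem:attain}, and let $s_a\in\{\pm1\}$ be the sign of~$J_a$. The function $f$ is odd, and $1+f(t)=\frac2\pi\arccos(-t)\geq\aGW(1+t)$ on $[-1,1]$. By~(\ref{eq:sat}) and~(\ref{eq:sdp}),
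\begin{align*}
\sat(u)&\geq\tfrac12\sum_a|J_a|\big(1+f(s_ax_a)\big)-\tfrac\epsilon2\|J\|_1\\
&\geq\tfrac12\aGW\big(\|J\|_1+J\cdot x\big)-\tfrac\epsilon2\|J\|_1
\geq\aGW\,\sat(u^*)-\epsilon\|J\|_1.
\end{align*}
Finally $\sat(u^*)\geq\frac12\|J\|_1$, so the ratio is at least $\aGW-2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Suppose that $\calM$ omits a graphic matroid. Then it omits the cycle matroid of some complete graph~$K_h$, so its graphic members come from graphs with no $K_h$ minor. Lemmas~\ref{lem:appmin} and~\ref{lem:appgain} in the appendix give a constant ratio for \MinLin{} and an approximation scheme for \MaxGain{} on such graphs. Theorem~\ref{thm:transfer} extends both to~$\calM$. By~(\ref{eq:sat}), a scheme for \MaxGain{} is also a scheme for \MaxLin. If $\calM$ omits no graphic matroid, then Min-UnCut and Max-Cut are special cases of the problems on~$\calM$.
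\end{proof}

\section{Two consequences}\label{sec:cor}

Let a simplicial complex have non-negative weights on its simplices, and take chains with coefficients in $\GF$. The \emph{minimum homologous chain} problem asks for the lightest $d$-chain that differs from a given one by a boundary. The \emph{minimum bounded chain} problem asks for the lightest $(d+1)$-chain with a given boundary. Borradaile, Maxwell and Nayyeri~\cite{BMN} gave square-root-logarithmic approximations for the first problem on $(d+1)$-manifolds, and for the second on $(d+1)$-complexes embedded in $\R^{d+2}$. Dey, Hirani and Krishnamoorthy~\cite{DeyHK} characterised the complexes whose integer boundary matrix is totally unimodular, by the absence of relative torsion, and solved the first problem on them for integer coefficients. For coefficients modulo two we obtain the following.

\begin{corollary}
Both problems can be approximated within $O(\sqrt{\log s})$ on complexes with $s$ simplices whose integer boundary matrix $\partial_{d+1}$ is totally unimodular.
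\end{corollary}

\begin{proof}
They are the nearest codeword problems for the image and the kernel of $\partial_{d+1}$ modulo~2. In the second case the received word is any chain with the given boundary. Regular matroids are closed under duality, so both codes are regular. Coordinates on which a code vanishes contribute a non-negative constant and can be ignored. Now apply Theorem~\ref{thm:main}(i).
\end{proof}

The algorithm for \MinLin{} also extends to codes that are close to being regular.

\begin{corollary}\label{cor:perturb}
Suppose that we are given binary linear codes $C$ and $C'$ of length $s\geq2$, where $C$ is regular and $C\cap C'$ has codimension at most $k$ in each. Then the nearest codeword problem for $C'$ can be approximated within $O((k+1)\sqrt{\log s})$, in time $2^k$ times a polynomial.
\end{corollary}

\begin{proof}
Let $C_0=C\cap C'$. By trying each coset of $C_0$ in $C'$, we reduce to the problem for~$C_0$. Let $x^*\in C_0$ be nearest to the received word, at weighted distance~$D$. By Theorem~\ref{thm:main}(i) we can find $x\in C$ at distance at most $\alpha D$, where $\alpha=O(\sqrt{\log s})$. The word $x+x^*$ has weight at most $(\alpha+1)D$.

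For $j=0,1,\ldots$, as long as $x\notin C_j$, find a lightest word $b_j\in C\setminus C_j$ and let $C_{j+1}=C_j+\spn{b_j}$. Since $x+x^*\in C\setminus C_j$, the weight of $b_j$ is at most $(\alpha+1)D$. The process stops after at most $k$ rounds. Adding a suitable subset of the $b_j$ to $x$ then gives a word of $C_0$ at distance at most $\alpha D+k(\alpha+1)D$.

It remains to find~$b_j$. The subcode $C_j$ is cut out of $C$ by at most $k$ parity checks, so it suffices to find a lightest word of $C$ having odd intersection with a given set~$S$. Let $B$ be a totally unimodular signing of a parity-check matrix of~$C$. Minimise $w\cdot(x^++x^-)$ over non-negative integer vectors such that $B(x^+-x^-)=0$ and $\sum_{e\in S}(x_e^++x_e^-)$ is odd. Every solution reduces modulo~2 to a suitable word of no greater weight. Conversely, a lightest suitable word may be taken to be a circuit, and a circuit has a signing in the kernel of~$B$. Totally unimodular integer programs with one parity constraint are solvable in polynomial time~\cite{AWZ}.
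\end{proof}

Geelen, Gerards and Whittle~\cite{GGW} have announced that the large, highly connected members of any proper minor-closed class of binary matroids are bounded-rank perturbations of graphic or cographic matroids. Corollary~\ref{cor:perturb} covers such matroids when the perturbation is given. We leave open whether \MinLin{} has a polylogarithmic approximation on every proper minor-closed class of binary matroids.

\section{Appendix}

Here we prove the two facts about graphs used for Theorem~\ref{thm:dich}. They follow from known decompositions by standard arguments, and we do not claim them as new; see~\cite{HKNP} for results close to the second. Throughout, $h$ is fixed and $G$ is a simple graph with no $K_h$ minor. The unknowns are bits $s_v$ at the vertices, and an edge $e=vv'$ carries the equation $s_v+s_{v'}=y_e$.

\begin{lemma}\label{lem:appmin}
\MinLin{} on such graphs has a constant-factor approximation algorithm.
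\end{lemma}

\begin{proof}
Call a closed walk \emph{odd} if the sum of $y$ along it is~$1$. Choose lengths $x_e\geq0$ minimising $\Lambda=\sum_ew_ex_e$, subject to every odd closed walk having length at least~$1$. This linear program can be solved in polynomial time, since a shortest odd closed walk can be found by shortest paths in a double cover of~$G$. Every solution violates an edge of each odd closed walk, so $\Lambda$ is at most the optimum.

By the theorem of Klein, Plotkin and Rao~\cite{KPR}, in the form with edge lengths used in~\cite{TV}, we can partition the vertices in polynomial time so that two conditions hold. Any two vertices in the same part are at distance at most $\frac14$ in~$G$, and the edges between parts have weight at most $C_h\Lambda$, where $C_h$ depends only on~$h$.

Choose a centre in each part, and let $s_v$ be the sum of $y$ along a shortest path to $v$ from its centre. An edge within a part with $x_e<\frac12$ forms, with two such paths, a closed walk of length less than~$1$. This walk is not odd, so the equation of the edge is satisfied. The violated edges therefore have weight at most $(C_h+2)\Lambda$.
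\end{proof}

\begin{lemma}\label{lem:appgain}
\MaxGain{} on such graphs has an approximation scheme.
\end{lemma}

\begin{proof}
Let $W=\sum_ew_e$. There is a constant $d=d(h)$ and an ordering of the vertices in which each has at most $d$ earlier neighbours. For each vertex $v$ with an earlier neighbour, let $e_v$ be a heaviest edge from $v$ to such a neighbour. These edges have total weight at least $W/d$. Since $G$ is $(d+1)$-colourable, there is an independent set $I$ of such vertices whose edges $e_v$ have total weight at least $W/(d(d+1))$.

Choose the bits outside $I$ independently and uniformly, and for $v\in I$ choose $s_v$ to satisfy~$e_v$. Every other edge is satisfied with probability~$\frac12$. So the maximum gain is at least $W/(d(d+1))$.

Demaine, Hajiaghayi and Kawarabayashi~\cite{DHK} show that, for any fixed~$k$, the edges of $G$ can be divided in polynomial time into $k$ classes, such that deleting any one class leaves a graph of treewidth bounded in terms of $h$ and~$k$. Delete a lightest class, and maximise the gain on what remains by dynamic programming. The deletion changes the gain of each solution by at most $W/k$. We therefore lose at most $2W/k$, which is at most a fraction $2d(d+1)/k$ of the optimum.
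\end{proof}

\end{document}
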